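# Equalizing the ac Stark shift of rare-earth ions in a nanophotonic resonator using two-color pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nanophotonic resonators make the ac Stark shift a useful control for rare-earth ions. However, the shift follows the local intensity, so tuning a quantum memory also dephases it. We show theoretically that this limit can be removed without selecting, placing, or inverting the ions. A pair of two-color pulses with exponential envelopes gives a continuously tunable echo delay that becomes independent of position, for any mode profile and at arbitrarily weak excitation. We then determine every phase profile that light can imprint in the weak-excitation limit. The dependence on coupling strength is arbitrary, whereas the dependence on frequency must be operator monotone. We also derive the minimum decoherence-induced noise for an optically controlled delay and show that it can be approached throughout the mode. For lifetime-limited ions it can be arbitrarily far below the noise of ideal inversion pulses. The cost is a large peak field, which we prove to be unavoidable.

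---

Quantum networks need memories that are efficient, compact, and able to release a photon at a chosen time. Crystals doped with rare-earth ions (REIs) are leading candidates [1]. Atomic frequency comb (AFC) memories in impedance-matched cavities [2] have now reached efficiencies of about 90% [3]. Their recall time is fixed by the comb, so a further control is needed to change it.

The ac Stark shift (ACSS) provides such a control [4]. Bartholomew *et al.* [5] measured a shift of 2π × 12.3 MHz per intracavity photon in a Nd³⁺:YVO₄ nanocavity, and Zhong *et al.* [6] used the ACSS to delay an AFC echo by up to 10 ns. Both experiments were governed by the variation of the shift across the mode. In the memory, this variation reduces the efficiency as the delay grows. Reference [5] concluded that the remedy must be to control the positions of the participating ions.

The known alternatives each give something up.

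- Pulses of dc field select among discrete recall times [7] and need a linear Stark effect, which Nd³⁺:YVO₄ lacks.
- Chirped pulses tolerate inhomogeneous coupling [8] but invert the ensemble.
- Ensemble control can compensate a spread of couplings [9], but its standard constructions use large intermediate rotations.
- Site selection discards emitters [10], and beam flattening [11] is unavailable in a single-mode cavity.

In this work we obtain a position-independent ACSS using only light in the cavity mode, while every ion stays close to its ground state. We give a closed-form pulse, characterize all profiles that can be reached in this regime, and find the optimal noise. Proofs are in the Supplemental Material.

We consider two-level ions with detunings |δ| ≤ B. Ions outside this band are assumed absent or pumped into an uncoupled level. An ion's position enters through x = (g/g_max)² ∈ [0,1], where g is its cavity coupling. With n = |e⟩⟨e| and ħ = 1,

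$$H=\delta\,n+\tfrac12\sqrt{x}\,[\Omega(t)\sigma_++\Omega^*(t)\sigma_-]. \tag{1}$$

The intracavity control Ω(t) is bounded and piecewise continuous, and has duration T. An ion starting in |g⟩ evolves into a|g⟩ + b|e⟩, with excitation P = |b|². Its Stark phase is φ(x,δ) = 2 arg a(T), followed continuously from t = 0. When P(T) vanishes, a stored optical coherence is multiplied by e^{−iφ}, and its echo is delayed by −∂φ/∂δ.

Only the component that matches the cavity mode is recalled. The efficiency at frequency δ is therefore multiplied by

$$\eta(\delta)=|\langle e^{-i\phi(x,\delta)}\rangle|^2, \tag{2}$$

where the average weights each ion by x.

For the conventional, second-order ACSS, φ is proportional to x. In the two-dimensional Gaussian mode used in Ref. [5], the number of ions in dx is proportional to dx/x, so the weight is uniform on [0,1]. A mean delay D requires φ = −2xDδ, which gives

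$$\eta=\sin^2(\delta D)/(\delta D)^2. \tag{3}$$

The echo cannot be moved by more than about its own duration without substantial loss.

To remove this limit, we apply two tones under one envelope,

$$\Omega(t)=e^{-|t|/2\tau}\left[\sqrt{2kS}\,e^{i\Delta t}+\sqrt{2\Delta_fS}\,e^{i\Delta_ft}\right],\qquad |t|\le L\tau, \tag{4}$$

followed by the mirror pulse Ω*(t). Time is measured from the center of each pulse, so T = 4Lτ. The near tone has detuning Δ > B and supplies the delay, with a strength set by k. The far tone has detuning Δ_f ≫ Δ and produces a peak shift xS. That shift pushes each ion away from the near tone and switches its delay off.

On an exponential edge, a change of intensity is equivalent to a shift in time. A strongly coupled ion therefore begins to accumulate delay earlier than a weakly coupled ion, but it also stops earlier. Both acquire the same total. The mirror pulse doubles this delay and cancels the large frequency-independent phase.

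Auxiliary Stark pulses have been used to sweep atoms *through* resonance [12], and mode-matched beams have been used to *cancel* light shifts [13]. Here no ion crosses resonance, and a nonzero, uniform delay remains.

Let y₀ = Δ − B. For every x and δ, the interaction-picture propagator of the pair is within

$$\epsilon_1=\frac{20}{y_0\tau}\sqrt{\frac{k}{y_0}}+\frac{2\sqrt{2kSe^{-L}}}{y_0}+O(\Delta_f^{-1/2}) \tag{5}$$

of exp(−iφσ_z/2), where φ = −∫₀^δ 𝒟(x,δ′)dδ′ and

$$\mathcal D_\infty(\delta)=4\tau\sum_\pm\ln\!\left[1+\frac{k}{2(\Delta\pm\delta)}\right], \tag{6}$$

$$0\le \mathcal D_\infty(\delta)-\mathcal D(x,\delta)\le4\tau k\left[\frac1{y_0+xS}+\frac{Se^{-L}}{y_0^2}\right]. \tag{7}$$

The last term of Eq. (5) is taken at fixed values of the other parameters. At all times,

$$\sqrt P\le\sqrt{k/8y_0}+\epsilon_1 .$$

The limiting delay in Eq. (6) does not contain x. For a target delay D, we set τk = DΔ/4 and make k small. The excitation then vanishes, and 𝒟_∞ → D/(1 − δ²/Δ²), which is a pure delay for Δ ≫ B. In the limit of small k and large L and Δ_f, the Gaussian mode gives

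$$\eta\ge1-4|\delta|D\,\Delta/S. \tag{8}$$

The usable delay–bandwidth product thus grows from order one to order S/Δ. At δD = π the conventional efficiency is zero, whereas S = 100Δ gives η ≥ 0.87. For any other mode profile, η also tends to one as S increases.

This pulse is one member of a family that can be described completely. Call a continuous function φ(x,δ) *weakly attainable* if, for every ε > 0, some waveform produces it to within ε while keeping P ≤ ε for all x, all |δ| ≤ B, and all times. The waveform may have any strength, spectrum, and duration.

*A profile is weakly attainable if and only if φ(0,δ) = 0 and, for each x and |δ| < B,*

$$\phi(x,\delta)=\phi(x,0)-\int_{-1/B}^{1/B}\frac{\delta}{1-u\delta}\,d\mu_x(u) \tag{9}$$

*for some finite nonnegative measure μ_x.*

By Löwner's theorem [14], Eq. (9) says that −φ is an operator monotone function of δ. Continuity is the only condition that links different values of x. The shape of the cavity mode therefore places no further restriction on how the phase depends on coupling strength. The spectral restriction, in contrast, cannot be lifted by pulse design. For example, the delay must be a nonnegative, convex function of frequency.

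Our construction uses the far tone as a gradient in x. It adapts the Fourier method of selective excitation from magnetic resonance imaging [15]. Light-shift gradients have also been used to address trapped atoms and ions [16].

Three cases of Eq. (9) are directly useful. For any x₀ > 0, all ions with x ≥ x₀ can be given the same frequency-independent phase, or the same pure delay. If the cumulative weight F(x) is continuous, the profile φ = 2πF(x) gives η = 0 across the whole band. The mirror pulse reverses this phase. This is the complete echo suppression required by the hybrid photon echo rephasing (HYPER) protocol [5,17].

Operation with single photons also requires low noise. Any waveform that returns an ion to its ground state delays it by exactly

$$D=2\int_0^TP\,dt. \tag{10}$$

This is a Hellmann–Feynman identity, and related links between excitation time and phase or group delay appear in Ref. [18].

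Let each ion decay independently at rate Γ and undergo Markovian pure dephasing at rate γ. These processes leave an excited population ν, which fluoresces during recall. To first order in ΓT and γT, and for Γ ≥ 2γ, every such waveform satisfies

$$\nu\ge\gamma D+(\Gamma-2\gamma)\frac{D^2}{4T}. \tag{11}$$

For D < T, this bound can be approached simultaneously for all x ≥ x₀ and |δ| ≤ B.

Two ideal, instantaneous inversion pulses that produce the same delay leave ν = ΓD/2. For lifetime-limited ions, the optimum is smaller by the factor D/2T. Nearly lifetime-limited REI transitions have been observed in nanocavities [19]. When γ > Γ/2, ideal inversion gives the smaller ν.

At impedance matching, the ions also interact through the cavity. We include this effect in the linearized cavity Maxwell–Bloch equations, with their quantum noise, for a broadband cavity. The input is shaped to cancel the known mean field radiated by the ions. We place the two-color pair in the middle third of the AFC storage time and reduce the peak excitation p at fixed D.

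The squared error in the stored amplitude from collective coupling is then O[p ln(1/p)]. So is the total number of collective noise excitations. Within this model, the echo approaches that of the uncontrolled memory, delayed by D. The cavity does not have to be detuned or switched.

These benefits have a cost. If a sequence of waveforms has p → 0 and √p max|Ω| → 0, its limiting delay is necessarily proportional to x. A position-independent delay therefore requires a peak field that grows at least as p^{−1/2}. Equation (10) also requires T ≥ D/2p, and this time must remain short compared with the optical coherence time.

As a leading-order estimate, take Δ = 2π × 40 MHz, k = 2Δ, S = 2π × 4 GHz, and Δ_f = 2π × 60 GHz. The last value is about the half-width of the cavity in Ref. [5]. The far tone then adds its own delay of approximately 4τxS/Δ_f.

At band center, the peak excitation is about 0.15. The adiabatic delay lies between about 4.8τ and 5.8τ for 0.1 ≤ x ≤ 1, a range over which the conventional delay varies tenfold. With g_max = 2π × 31.4 MHz, the peak cavity population is SΔ_f/2g_max² ≈ 10⁵ photons.

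The method therefore improves the uniformity of the ACSS, and not the shift per photon. An experiment would also need to address heating, the intensity balance of the two pulses, and the Zeeman transitions omitted from Eq. (1).

In this paper we have shown that the inhomogeneity of the ACSS in a nanophotonic resonator can be removed by the choice of waveform. Two-color pulses allow continuous tuning of an AFC memory with vanishing inhomogeneous loss in a uniformly doped crystal. Equation (9) gives the full range of weak-excitation Stark control, and Eq. (11) gives the optimal noise for a delay.

## Supplemental Material

### I. Propagator estimates

We use two standard bounds for propagators generated by H₁ and H₂. The first is ‖U₁ − U₂‖ ≤ ∫‖H₁ − H₂‖dt. The second is Lemma 1 of Ref. [20]:

$$\sup_t\|U_1-U_2\|\le\sup_t\Big\|\int_0^t(H_1-H_2)\,dt'\Big\|\Big[1+\int_0^T(\|H_1\|+\|H_2\|)\,dt\Big]. \tag{S1}$$

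**Mirror pulses.** Conjugating the traceless part of Eq. (1) by σ_x maps (δ,Ω*) to (−δ,Ω). A pulse followed by its mirror therefore gives the phase φ(x,δ) − φ(x,−δ), up to the errors of the two pulses.

**Elimination of the far tone.** Let s(t) be real, with |s| ≤ S, and let it consist of m monotone pieces of fixed sign. Set

$$\Omega=W(t)+\sqrt{2\Delta_f|s|}\,e^{i\,\mathrm{sgn}(s)\Delta_ft}.$$

We claim that the propagator converges, uniformly in t, x and δ, to that of

$$H_{\rm eff}=\delta n+\tfrac12xs\,\sigma_z+H_W,\qquad H_W=\tfrac12\sqrt x\,(W\sigma_++{\rm h.c.}). \tag{S2}$$

Consider a piece with s ≥ 0. The other sign follows by mirror symmetry. Put

$$Y=\Delta_f+\delta,\qquad E=\sqrt{Y^2+2\Delta_fxs},\qquad \tan\theta=\sqrt{2\Delta_fxs}/Y.$$

The transformation

$$Z=e^{i\Delta_ft\sigma_z/2}\,e^{-i\theta\sigma_y/2}\,e^{-i\Delta_ft\sigma_z/2}$$

diagonalizes the far-tone interaction. The traceless Hamiltonian becomes (E − Δ_f)σ_z/2 + Z†H_W Z, plus a term of norm |θ̇|/2. We have

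$$\|Z-1\|\le\theta/2,\qquad \|Z^\dagger H_WZ-H_W\|\le\theta|W|/2,$$

$$E-\Delta_f=\delta+xs+O[S(S+B)/\Delta_f].$$

Integrating these differences and adding the jumps of Z gives the total error

$$O\!\left[\sqrt{S/\Delta_f}\,\Big(m+\int|W|\,dt\Big)+TS(S+B)/\Delta_f\right],$$

which is O(Δ_f^{−1/2}).

### II. The two-color pulse

Put y = Δ + δ and q(t) = xSe^{−|t|/τ}. In the frame of the near tone, the traceless part of Eq. (S2) is

$$\tfrac12(y+q)\sigma_z+\tfrac12\sqrt{2kq}\,\sigma_x .$$

Its gap and mixing angle are

$$R=\sqrt{(y+q)^2+2kq},\qquad \vartheta=\arctan\frac{\sqrt{2kq}}{y+q}.$$

**Adiabatic phase.** The phase of one pulse is ∫(R − y)dt. Its delay is

$$\mathcal D_1=2\tau\int_{xSe^{-L}}^{xS}\Big(1-\frac{y+q}{R}\Big)\frac{dq}{q}. \tag{S3}$$

The coupling x appears only in the limits. Differentiation confirms that the integrand has the antiderivative

$$J(q)=\ln\frac{y^2+(y+k)q+yR}{q+y+k+R}.$$

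Here J(0) = ln[2y²/(2y + k)] and J(∞) = ln[(2y + k)/2]. The integral over (0,∞) therefore equals 2 ln(1 + k/2y).

The inequality 1 − (1 + v)^{−1/2} ≤ v/2 gives

$$0\le1-\frac{y+q}{R}\le\frac{kq}{(y+q)^2}. \tag{S4}$$

The omitted upper and lower tails of the integral are thus at most k/(y + xS) and kSe^{−L}/y². Adding the mirror pulse, for which y = Δ − δ, gives Eqs. (6) and (7). The adiabatic excitation is [1 − (y + q)/R]/2, which by Eq. (S4) is at most k/8y.

**Nonadiabatic error.** In the adiabatic interaction picture, the Hamiltonian is off-diagonal. Up to a constant phase, its matrix element is (ϑ̇/2)exp(i∫R dt). Define

$$\zeta=\frac{\dot\vartheta}{2R}=\pm\frac{\sqrt{2kq}\,(y-q)}{4\tau R^3}.$$

Then

$$|\zeta|\le\frac{\sqrt{2kq}}{4\tau(y+q)^2}\le\frac{0.115}{y\tau}\sqrt{\frac ky},$$

where the maximum is taken at q = y/3.

The zeros of dζ/dq are those of the cubic (y − 3q)R² − 6q(y − q)(q + y + k). Hence ζ has at most four monotone pieces on each half of the pulse. Integration by parts bounds the action on each half by 10 max|ζ|: two boundary terms, and a variation of at most 8 max|ζ|.

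The angle ϑ has at most four monotone pieces in time, so ∫|ϑ̇|dt/2 ≤ π. Equation (S1) now bounds the error by

$$20(1+\pi)\max|\zeta|\le\frac{10}{y\tau}\sqrt{\frac ky}.$$

At the two ends, the mismatch between the bare and adiabatic bases adds at most √(2kSe^{−L})/y. Summing over both pulses and including Sec. I proves Eq. (5). The same estimates hold at intermediate times and give the bound on P.

**Efficiency.** In the limit ε₁ → 0 and L → ∞, the phase differs from an x-independent function by an amount χ with |χ| ≤ A/x, where A = 4|δ|τk/S. Using |M|² ≥ 2 Re M − 1 with M = ⟨e^{−iχ}⟩,

$$1-\eta\le\langle2-2\cos\chi\rangle\le\langle\min(4,A^2/x^2)\rangle .$$

For any weight on (0,1], this vanishes as S → ∞ by dominated convergence. For the uniform weight it is at most 4A. Setting τk = DΔ/4 gives Eq. (8).

### III. Construction of all attainable profiles

**Reshaping the coupling.** Let G be real and continuous on [0,1], with G(0) = 0. Let V(t) be piecewise continuously differentiable. Denote by U_G the propagator of

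$$\delta n+\tfrac12G(x)(V\sigma_++{\rm h.c.}).$$

We show that Eq. (1) can reproduce U_G(t) to any accuracy, uniformly in t, x and δ, up to a z rotation that vanishes at T. This rotation does not affect P.

First approximate G uniformly by a smooth function that vanishes near zero. Divide it by √x and extend the result to a smooth function of compact support. Truncating its Fourier integral gives

$$h(x)=\frac1{2K}\int_{-K}^K\hat h(\xi)e^{ix\xi}d\xi ,$$

with √x h(x) uniformly close to G(x).

Let ξ(t) be a triangular wave, 0 → K → −K → 0, whose period t_c divides T. In Eq. (S2), choose s = ξ̇ and W = V(t)ĥ(ξ(t)). After removing the rotation exp(−ixξσ_z/2), the coefficient of σ₊/2 is

$$\sqrt x\,V(t)\,\hat h(\xi)\,e^{ix\xi}.$$

The cycle average of ĥ(ξ)e^{ixξ} is h(x). The action of the difference from the averaged Hamiltonian is O(t_c), while both Hamiltonians are bounded independently of t_c. Equation (S1) gives convergence as t_c → 0. Choosing Δ_f large enough, as in Sec. I, completes the construction.

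**Elementary profiles.** Let f ≥ 0 be continuous, with f(0) = 0, and let |Δ_j| > B. Take G = √f and V = √(2/T_j) e^{−iΔ_j t} for a time T_j. The Rabi solution gives

$$P\le\frac{2f(x)}{T_j(\delta-\Delta_j)^2},\qquad \phi\to\frac{f(x)}{\delta-\Delta_j}\quad(T_j\to\infty).$$

These profiles are therefore weakly attainable. Concatenating pulses gives their finite sums, and the definition is closed under uniform limits.

**Density.** Suppose that φ satisfies Eq. (9) and φ(0,δ) = 0. Approximate it by linear interpolation in x on a fine grid. The interpolating functions are nonnegative, and those attached to nonzero grid points vanish at x = 0.

At each grid point, replace δ by λδ, with λ just below one. This changes φ by a uniformly small amount and confines the measure to |u| ≤ λ/B. The integral can then be approximated uniformly by a finite sum with nonzero nodes u_j = 1/Δ_j.

Each term has the form

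$$-\frac{\delta}{1-\delta/\Delta_j}=\Delta_j+\frac{\Delta_j^2}{\delta-\Delta_j}.$$

Any real constant c is the uniform limit of |cΔ′|/(δ − Δ′) as Δ′ → −sgn(c)∞. Thus φ is a uniform limit of sums of elementary profiles, which proves sufficiency.

### IV. Necessity and the minimum field

Fix x and let the detuning be a complex number z. The amplitude a(T,z) is entire in z, and

$$\frac{d}{dt}(|a|^2+|b|^2)=2\,{\rm Im}z\,|b|^2. \tag{S5}$$

Hence |a| ≤ 1 in the lower half-plane.

**Absence of zeros.** Suppose that P ≤ ε < 1/16 throughout the band at all times. Choose δ₀ in the band, with propagator U₀(t), and write the state at detuning z as U₀ψ. Then

$$i\dot\psi=(z-\delta_0)\,U_0^\dagger nU_0\,\psi .$$

The operator U₀†nU₀ projects onto a unit vector (w₁,w₂) with |w₁|² = P ≤ ε. The ratio r = ψ₂/ψ₁ starts at zero and obeys

$$\dot r=-i(z-\delta_0)\left[(1-2P)r+w_1^*w_2-w_2^*w_1r^2\right].$$

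Write Im z = −|z − δ₀| sin α. Then

$$\frac{d|r|}{dt}\le|z-\delta_0|\left[-(1-2\epsilon)|r|\sin\alpha+\sqrt\epsilon\,(1+|r|^2)\right].$$

If sin α > 4√ε, the right side is negative at |r| = r₀ ≡ 2√ε/sin α < 1/2. Thus |r| never exceeds r₀, and ψ₁ never vanishes.

The diagonal elements of U₀ have modulus at least √(1 − ε), and the off-diagonal elements have modulus at most √ε. It follows that, at all times,

$$a\ne0,\qquad |b/a|\le2r_0. \tag{S6}$$

The union of these sectors over δ₀ is a convex domain Λ_ε. It contains the open lower half-disk of radius B, and it exhausts the lower half-plane as ε → 0.

On Λ_ε, the function Φ = −2i ln a(T,z) is analytic, with Im Φ ≥ 0. It extends continuously to the band. There its real part is the Stark phase, and its imaginary part is −ln[1 − P(T)].

**The limit.** Take waveforms with ε_j → 0 whose phases converge uniformly to φ. The functions f_j = 1/(Φ_j + i) are bounded by one. By Montel's theorem, a subsequence converges locally uniformly in the lower half-plane.

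The f_j also converge uniformly on the band. The two-constants theorem, applied to f_j − f_l in the half-disk, then gives uniform convergence on every smaller closed half-disk. The limit therefore has the continuous boundary value 1/(φ + i) on (−B,B). By Hurwitz's theorem, it has no zeros.

Consequently φ has an analytic extension Φ to the lower half-plane, with Im Φ ≥ 0. By Schwarz reflection, −Φ is analytic across (−B,B) and has nonnegative imaginary part in the upper half-plane. The Nevanlinna representation of such functions [14] is Eq. (9). Finally, an ion with x = 0 is undriven, so φ(0,δ) = 0.

**Minimum field.** Suppose in addition that √ε_j max|Ω_j| → 0. Fix z in the lower half-plane and x > 0, and continue the evolution beyond T with Ω = 0. The function ϱ = b/(a√x) satisfies

$$i\dot\varrho=z\varrho+\tfrac12\Omega-\tfrac12\sqrt x\,\Omega^*(b/a)\,\varrho .$$

By Eq. (S6), the coefficient of ϱ in the last term tends to zero uniformly in time. Let ϱ_lin be the solution without that term. It is independent of x.

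The kernel e^{−izt} has L¹ norm 1/|Im z| on t > 0. Young's inequality therefore gives ‖ϱ‖₂ = [1 + o(1)]‖ϱ_lin‖₂. Integrating the logarithmic form of Eq. (S5) yields

$${\rm Im}\,\Phi_j=2|{\rm Im}z|\int_0^\infty\frac{x|\varrho|^2\,dt}{1+x|\varrho|^2}=[1+o(1)]\,2x\,|{\rm Im}z|\,\|\varrho_{\rm lin}\|_2^2 .$$

In the limit, Im Φ(x,z) = x Im Φ(1,z). The analytic functions Φ(x,z) and xΦ(1,z) thus differ by a real constant, so the delay is proportional to x.

### V. Delay and noise

Differentiating the propagator gives ∂_δU(t) = −iU(t)∫₀ᵗU†nU dt′. Write U†nU|g⟩ = P|g⟩ + c|e⟩, where |c|² = P(1 − P). Then

$$\partial_\delta a=-ia\int_0^tP\,dt'-iU_{ge}(t)\int_0^tc\,dt' . \tag{S7}$$

Since |U_ge| = √P, this proves Eq. (10) when P(T) = 0. Otherwise the correction is at most T{P(T)/[1 − P(T)]}^{1/2}. If P ≤ p at all times, Eq. (S7) also gives |∂_δa| ≤ 2pT.

Let ψ = U|g⟩ and ψ_⊥ = U|e⟩. To first order, a Lindblad operator C transfers population from ψ to ψ_⊥ at the rate |⟨ψ_⊥|C|ψ⟩|². For C = √Γ σ₋ this rate is ΓP². For C = √(2γ) n it is 2γP(1 − P). Therefore

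$$\nu=\gamma D+(\Gamma-2\gamma)\int_0^TP^2dt+O[(\Gamma+\gamma)^2T^2].$$

The remainder is uniform in the waveform, because a unitary change of frame preserves the norm of the dissipator. The Cauchy–Schwarz inequality gives ∫P²dt ≥ D²/4T, which proves Eq. (11).

To approach equality, use Sec. III with G = min(1, x/x₀). For the first half of the interval take V = Δ α(t)e^{iΔt}, and for the second half take its mirror. Let α be smooth, vanish at its ends, and have a plateau at tan ϑ₀, where cos ϑ₀ = 1 − D/T.

As Δ → ∞, the integration by parts of Sec. II gives a nonadiabatic error O(1/Δ). On the plateaus, P → D/2T uniformly for x ≥ x₀ and |δ| ≤ B. Shortening the edges then gives 2∫P dt → D and ∫P²dt → D²/4T. The phase at δ = 0 vanishes by mirror symmetry, so the limiting profile is a uniform delay D.

### VI. Collective coupling

A broadband cavity of linewidth κ produces the collective jump operator Σ_j√Γ_j σ₋^{(j)}, where Γ_j = 4g_j²/κ. Put Γ_c = Σ_jΓ_j, which is of order B at impedance matching.

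We cancel the mean radiated field with the input and linearize about each ion's driven state. If the boson β_j describes an excitation from ψ to ψ_⊥, the jump operator becomes

$$\ell=\sum_j\sqrt{\Gamma_j}\,(u_j\beta_j+v_j\beta_j^\dagger),\qquad u_j=e^{-i\delta_jt}a_j^{*2},\qquad |v_j|=P_j .$$

This linearization omits single-ion scattering, which is modeled in Sec. V. Define

$$Q=\int_0^T\sum_j\Gamma_jP_j^2\,dt\le\Gamma_cp^2T.$$

**Noise.** Let ℓ_u and ℓ_v be the two parts of ℓ. The total excitation number 𝒩 obeys

$$\dot{\mathcal N}=\langle\ell_v^\dagger\ell_v\rangle-\langle\ell_u^\dagger\ell_u\rangle\le\Big(\sum_j\Gamma_jP_j^2\Big)(1+\mathcal N).$$

An empty memory therefore acquires at most e^Q − 1 excitations, summed over all modes.

**Signal.** The mode amplitudes obey

$$\dot\beta_j=\tfrac12\sqrt{\Gamma_j}\,(-u_j^*\ell+v_j\ell^*).$$

Write β = β(0) + e, with ‖β(0)‖ = 1. Split ℓ = f + X + Y, where f is the contribution of β(0), and

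$$X=\sum_j\sqrt{\Gamma_j}\,u_je_j,\qquad Y=\sum_j\sqrt{\Gamma_j}\,v_je_j^*.$$

Then

$$\frac{d\|e\|^2}{dt}=-|X|^2+|Y|^2-{\rm Re}[(X-Y)^*f]\le2|Y|^2+\tfrac12|f|^2 .$$

Write f = f_u + f_v. The Cauchy–Schwarz inequality gives |Y|² ≤ ‖e‖²Σ_jΓ_jP_j² and ∫|f_v|²dt ≤ Q. By Grönwall's inequality,

$$\|e(T)\|^2\le e^{2Q}\Big(Q+\int_0^T|f_u|^2dt\Big). \tag{S8}$$

To bound f_u, take the usual continuum comb, with normalized spectral density ρ₀(δ)Σ_m c_m e^{imδτ₀} and Σ|c_m| < ∞. Set the storage time to τ₀ = 3T, and begin the control a time T after absorption. Then β_j(0) = √Γ_j 𝒜(δ_j)e^{−iδ_jT}, where 𝒜 is the absorbed spectrum. We assume that ρ₀𝒜 is continuously differentiable and vanishes at the band edges. This gives

$$f_u=\Gamma_c\sum_mc_m\Big\langle\int\rho_0\,\mathcal A\,a^{*2}\,e^{-i\delta(t+T-3mT)}\,d\delta\Big\rangle .$$

During the control, |t + T − 3mT| ≥ T for every m. Integrating by parts and using |∂_δa| ≤ 2pT,

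$$\int_0^T|f_u|^2dt\le C_0\,\Gamma_c\,(pT+1/B)^2/T, \tag{S9}$$

where C₀ depends only on the shapes of the comb and the signal.

For the two-color pair, fix D, Δ and S. Take k ∝ p, τ = DΔ/4k and Se^{−L} = y₀p², with Δ_f sufficiently large. Then pT = Θ[ln(1/p)] and ε₁ = O(p^{3/2}). Equations (S8) and (S9), and the noise bound, are all O[p ln(1/p)]. The same estimate with P = 0 covers the uncontrolled memory.

The final coherence thus converges to e^{−iδT−iφ}β(0). As Δ/B and then S/Δ increase, φ → −δD for every x > 0. The limit is the state of the uncontrolled memory at time T − D.

The residual excitation changes the coefficients of the readout equations by O(p³) over a time O(T), so its effect also vanishes. The recalled field therefore converges to the original echo, delayed by D.

## References

[1] M. P. Hedges *et al.*, Nature **465**, 1052 (2010).

[2] M. Afzelius *et al.*, Phys. Rev. A **79**, 052329 (2009); M. Afzelius and C. Simon, Phys. Rev. A **82**, 022310 (2010).

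[3] W. Sun *et al.*, arXiv:2609.19807; P.-X. Liu *et al.*, arXiv:2611.40456.

[4] T. Chanelière and G. Hétet, Opt. Lett. **40**, 1294 (2015).

[5] J. G. Bartholomew *et al.*, arXiv:1802.06172.

[6] T. Zhong *et al.*, Science **357**, 1392 (2017).

[7] S. P. Horvath *et al.*, Phys. Rev. Research **3**, 023099 (2021); C. Liu *et al.*, arXiv:2009.01796; I. Craiciu *et al.*, arXiv:2008.10795.

[8] V. Damon *et al.*, arXiv:1104.4875; J. O'Sullivan *et al.*, Phys. Rev. X **12**, 041014 (2022); F. Hanamura *et al.*, arXiv:2605.26783.

[9] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302(R) (2006).

[10] B. Wu, G. P. Greve, C. Luo, and J. K. Thompson, arXiv:2104.01201.

[11] A. Leszczyński *et al.*, arXiv:1712.07747.

[12] T. Rickes *et al.*, J. Chem. Phys. **113**, 534 (2000).

[13] A. Kaplan, M. F. Andersen, and N. Davidson, arXiv:physics/0204082.

[14] K. Löwner, Math. Z. **38**, 177 (1934); R. Bhatia, *Matrix Analysis* (Springer, 1997), Sec. V.4.

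[15] J. Pauly, D. Nishimura, and A. Macovski, J. Magn. Reson. **81**, 43 (1989).

[16] P. Staanum and M. Drewsen, arXiv:quant-ph/0206131; J. H. Lee *et al.*, arXiv:1306.0603.

[17] D. L. McAuslan *et al.*, Phys. Rev. A **84**, 022309 (2011).

[18] A. Kinos, M. Dalgaard, and K. Mølmer, arXiv:2204.04007; K. Thompson *et al.*, arXiv:2310.00432.

[19] J. M. Kindem *et al.*, Nature **580**, 201 (2020).

[20] D. Burgarth, P. Facchi, G. Gramegna, and K. Yuasa, Quantum **6**, 737 (2022).
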